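\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\newtheorem*{torsiontheorem}{Theorem~\ref{thm:torsion}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cut}{\backslash}

\title{Non-looseness and Giroux torsion of links realizing the Bennequin bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Onaran showed that the boundary of a Legendrian ribbon is non-loose provided that some reattachment along the ribbon is tight. We give a necessary and sufficient condition that applies to transverse links realizing the Bennequin bound, whether or not they bound ribbons. Such a link is non-loose exactly when it has a non-loose Seifert surface in a convex position that we call `reduced annular', and this position is essentially unique. For the boundary of a non-loose ribbon, we also determine the Giroux torsion along every torus that can be isotoped off the ribbon or that meets it in a non-zero homology class.
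\end{abstract}

\maketitle

\section{Introduction}

Legendrian ribbons carry strong quasipositivity from $S^3$ to other contact $3$-manifolds \cite{BI,Hayden}. The \emph{ribbon} $R(\Lambda)$ of a Legendrian graph $\Lambda$ in $(M,\xi)$ is a compact surface whose characteristic foliation is singular exactly along $\Lambda$ and flows from there out to the transverse link $\bdry R(\Lambda)$. In a closed overtwisted manifold every null-homologous link type bounds a ribbon \cite{BCV}, so one concentrates on ribbons and links with tight complement.

As in \cite{BO}, a closed subset of $M$ is \emph{non-loose} if its complement is tight, and \emph{strongly non-loose} if the complement also has no Giroux torsion. We allow $\xi$ itself to be tight. A non-loose transverse link $T$ satisfies the Bennequin bound $sl(T,[\Sigma])\leq-\chi(\Sigma)$ for each Seifert surface $\Sigma$ \cite{Eli}, and ribbons give equality.

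Baker and Onaran ask whether $\bdry R(\Lambda)$ is non-loose whenever $\Lambda$ is \cite[Question 1.2]{BO}. They note that this follows from convex decomposition theory \cite{HKM02} when the exterior of $\Lambda$ is universally tight. Their main result is the following.

\begin{theorem}[{\cite[Theorem 2.6]{BO}}]\label{thm:BO}
Suppose that a connected Legendrian graph $\Lambda$ in a closed contact $3$-manifold has the Tight Reattachment Property: cutting along $R(\Lambda)$ and regluing by some diffeomorphism produces a tight manifold. Then $\bdry R(\Lambda)$ is non-loose.
\end{theorem}

More is known for fibered links. Etnyre and Vela-Vick showed that the binding of a supporting open book is strongly non-loose \cite{EVV}, and Etnyre and Van Horn-Morris described the non-loose fibered links that realize the Bennequin bound \cite{EVHM}.

We extend Theorem~\ref{thm:BO} in two directions. First, we pass from ribbons to all Seifert surfaces realizing the Bennequin bound, and obtain an exact criterion together with a uniqueness theorem. Second, we strengthen the conclusion by controlling Giroux torsion.

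\subsection{Reduced annular surfaces}

Seifert surfaces may be disconnected but have no closed components, and their isotopies are fixed near the link. We say that a Seifert surface $\Sigma$ for a transverse link $T$ is \emph{convex} if it has a transverse contact vector field for which $T$ lies in the negative region $\Sigma_-$. A generic Seifert surface is convex, and then $sl(T,[\Sigma])=\chi(\Sigma_-)-\chi(\Sigma_+)$; see \cite[Section 2]{EVHM}. Thus $\Sigma$ realizes the Bennequin bound exactly when $\chi(\Sigma_-)=0$.

Call a convex Seifert surface \emph{annular} if $\Sigma_-$ consists of a collar of $T$, on which the characteristic foliation is a product, and some homotopically essential annuli in the interior. Call it \emph{reduced} if it cannot be pushed to one side, across a product region, onto a convex Seifert surface with fewer dividing curves. Being reduced, like being non-loose, is a property of the manifold cut open along $\Sigma$. It does not depend on how the two sides are reattached.

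\begin{maintheorem}
Let $\Sigma$ be a reduced annular Seifert surface for a transverse link $T$ in a contact $3$-manifold $M$. Then $T$ is non-loose if and only if $\Sigma$ is non-loose. In that case the following also hold.
\begin{enumerate}[label=(\alph*)]
\item Any reduced annular surface isotopic to $\Sigma$ is obtained from $\Sigma$ by an isotopy through convex surfaces followed by a contactomorphism that is smoothly isotopic to the identity. The two dividing sets are isotopic.
\item If a compact set in $M-T$ can be smoothly isotoped off $\Sigma$, then a neighborhood of it has a contact embedding in $M-\Sigma$ that is smoothly isotopic in $M-T$ to the inclusion.
\end{enumerate}
\end{maintheorem}

For a non-loose link, every Seifert surface realizing the bound is isotopic to a reduced annular one (Lemma~\ref{lem:existence}). This gives a characterization.

\begin{cor}
A transverse link is non-loose and realizes the Bennequin bound if and only if it has a non-loose reduced annular Seifert surface. \qed
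\end{cor}

A ribbon is annular, has no interior annuli, and is automatically reduced (Lemma~\ref{lem:ribbon}). Since $\Lambda$ is non-loose exactly when $R(\Lambda)$ is \cite[Lemma 1.1]{BO}, the simplest case of Theorem~\ref{thm:main} contains Theorem~\ref{thm:BO} and answers the question above.

\begin{cor}\label{cor:ribbon}
A Legendrian graph $\Lambda$ is non-loose if and only if $\bdry R(\Lambda)$ is non-loose. \qed
\end{cor}

Theorem~\ref{thm:main} rests on a gluing and classification theorem, Theorem~\ref{thm:gluing}. Unlike the gluing theorems of \cite{Col99,HKM02}, it allows closed dividing curves on a cutting surface with boundary, and it does not assume universal tightness. Once closed curves are present, tightness of the cut-open manifold is no longer enough; see Section~\ref{sec:necessary}.

\begin{remark}
The framework of the proof is the state traversal of Colin and Honda \cite{Col97,Hon02}, written in the language of contact categories \cite{HT}; see also \cite{Shah}. That bypasses on the surfaces in question only produce parallel pairs of curves was observed in \cite{HKM02}. Relations (R1) and (R2) below are versions of the arguments with straddled dividing curves in \cite{HKM03} and \cite[Lemma 2]{Kazez}, and of the template attaching in \cite{Hon01}. Folding along an auxiliary non-separating curve is a known device, used recently in \cite{IS}. What we add is a set of relations valid for all the annuli at once, and the resulting uniqueness of reduced states. Neither open books nor Legendrian surgery enter the proof.
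\end{remark}

\subsection{Giroux torsion}

A contact manifold has \emph{Giroux torsion at least $n$ along a torus $S$} if it contains a copy of
\[ Z_n=\big(T^2\times[0,1],\ \ker(\cos(2\pi nz)\,dx-\sin(2\pi nz)\,dy)\big)\]
in which $T^2\times\{0\}$ is isotopic to $S$.

\begin{torsiontheorem}
Let $R$ be the ribbon of a non-loose Legendrian graph in $M$, and let $S$ be a torus in $M-\bdry R$.
\begin{enumerate}
\item If some loop in $S$ has non-zero intersection number with $R$, then $M-\bdry R$ has no Giroux torsion along $S$.
\item If $S$ can be isotoped off $R$ and $M-\bdry R$ has Giroux torsion at least $n$ along $S$, then so does $M-R$ along some torus isotopic to $S$ in $M-\bdry R$.
\end{enumerate}
\end{torsiontheorem}

In particular, the complement of $\bdry R$ never has boundary parallel Giroux torsion. Under a topological hypothesis the two cases cover all the tori that matter. Write $M_\Lambda$ for the exterior of $\Lambda$ and $R_+\subset\bdry M_\Lambda$ for the positive side of the ribbon.

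\begin{cor}\label{cor:strong}
Suppose that $M-\bdry R(\Lambda)$ is irreducible and that every incompressible annulus in $M_\Lambda$ with boundary in $R_+$ is parallel into $R_+$. Then $\Lambda$ is strongly non-loose if and only if $\bdry R(\Lambda)$ is strongly non-loose.
\end{cor}

The page of an open book meets this hypothesis, so we recover the theorem of \cite{EVV} without Floer homology. We have not settled the case of a torus that meets $R$ essentially but in the zero homology class.

\begin{question}
Does Corollary~\ref{cor:strong} hold without its topological hypothesis?
\end{question}

\subsection{The Bennequin bound and ribbons}

Conjectures 1.11 and 1.12 of \cite{BO} concern when a transverse link realizing the Bennequin bound is the boundary of a ribbon. Iida and Suzuki proved that in $(S^3,\xi_{std})$ a Seifert surface realizing the bound is smoothly isotopic to a ribbon, by an isotopy that may change the transverse type of the link \cite{IS}. For a fixed transverse link in any manifold, Theorem~\ref{thm:main} gives a complete obstruction in each isotopy class of Seifert surface.

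\begin{cor}\label{cor:obstruction}
Let $\Sigma$ realize the Bennequin bound for a non-loose transverse link $T$. The cores of the interior annuli of a reduced annular position of $\Sigma$ form a multicurve that is well defined up to isotopy. This multicurve is empty if and only if $\Sigma$ is isotopic to a ribbon.
\end{cor}

\section{Annular surfaces and non-looseness}

We use convex surface theory as developed in \cite{Gir91,Hon00}. All contact structures are positive and co-oriented.

\subsection{Layers and bypasses}

Until Section~\ref{sec:mainproof}, $\Sigma$ is a compact oriented surface without closed components, and convex surfaces have Legendrian boundary. All dividing sets have the same endpoints, and these meet every component of $\bdry\Sigma$. By Giroux's criterion, such a surface has a tight neighborhood exactly when no closed dividing curve is null-homotopic.

A dividing set $\Gamma$ is \emph{extremal} if each component of $\Sigma_-$ is either a half-disk cut off by a single dividing arc or an essential annulus in the interior of $\Sigma$. The latter are the \emph{annuli of $\Gamma$}. We write $\Gamma-A$ for the result of erasing an annulus $A$, and $\Gamma+E$ for the result of inserting an annulus $E$ along an essential curve in $\Sigma_+$.

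A \emph{layer} $G\colon\Gamma\to\Gamma'$ is an isotopy class of contact structures on $\Sigma\times[0,1]$ that are invariant near $\bdry\Sigma\times[0,1]$ and have convex bottom and top with dividing sets $\Gamma$ and $\Gamma'$. We write $G'G$ for $G'$ stacked on top of $G$, $1$ for an invariant layer, and $0$ for any overtwisted layer. By Giroux Flexibility the choice of characteristic foliations does not matter. We also identify isotopic extremal dividing sets. This is unambiguous: $\Sigma$ has no closed components and no dividing curve is null-homotopic, so any two isotopies between the same dividing sets are homotopic.

An oriented arc of attachment $\delta$ meets $\Gamma$ in three successive points $p_1,p_2,p_3$. Let $a$ be its first half and $b$ its second half. A bypass along $\delta$ cuts the region containing $a$ along $a$, and joins one side of the cut to the region beyond $p_3$ by a band that follows $b$. Call this side of $a$ \emph{live} and the other side \emph{dead}. The live side is on one hand of $\delta$ for all bypasses attached above $\Sigma$, and on the other hand for all those attached below. Reversing $\delta$ describes the same bypass with the live and dead sides interchanged. We write $\Gamma^\delta$ for the new dividing set.

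We will use the following standard facts; see \cite{Hon00,Hon02,HT}.
\begin{enumerate}[label=(B\arabic*)]
\item A bypass layer is invariant outside a neighborhood of its arc. Hence bypasses along disjoint arcs commute, on whichever sides they are attached.
\item Suppose that $a$ and an arc of $\Gamma$ bound a disk $D$ in a component of $\Sigma\cut\Gamma$, and that $p_3\notin\bdry D$. If $D$ is on the live side, then the bypass is trivial and its layer is $1$. If $D$ is on the dead side, then $\Gamma^\delta$ has a null-homotopic curve and the layer is $0$.
\item The layer attached above $\Gamma$ along $\delta$ is also the layer attached below $\Gamma^\delta$ along a dual arc $\delta^*$. The first half of $\delta^*$ crosses the new band, and $\delta^*$ ends on the dead side of the cut.
\item Every tight layer is a product of bypass layers.
\end{enumerate}

\begin{lemma}\label{lem:extremal}
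If one end of a tight layer is extremal, then so is the other.
\end{lemma}

\begin{proof}
Let $n$ be the number of intervals in $\Sigma_-\cap\bdry\Sigma$. A bypass preserves $\chi(\Sigma_-)$, so $\chi(\Sigma_-)=n$ at both ends. By Giroux's criterion every disk component of $\Sigma_-$ contains one of the intervals. Hence there are exactly $n$ disks, each containing one interval, and the other components are interior annuli. These are essential, again by the criterion.
\end{proof}

\begin{lemma}\label{lem:twoarcs}
Let $A$ be an annular component of $\Sigma\cut\Gamma$, of either sign, in the interior of $\Sigma$. Consider bypasses along disjoint arcs $\delta$ and $\delta'$ whose first halves cross $A$ and which end off $\bdry A$. If their live sides point the same way around $A$, then each is trivial once the other has been attached. Otherwise each creates a null-homotopic curve once the other has been attached.
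\end{lemma}

\begin{proof}
The bypass along $\delta$ turns $A$ into a strip. This strip starts at the new band, runs around $A$ in the live direction of $\delta$, and stops at the dead side of the cut. The first half of $\delta'$ cuts off the far end of the strip, and $\delta'$ does not end on that disk. Now apply (B2).
\end{proof}

\subsection{Cups and caps}

Let $\Gamma$ be extremal. A \emph{flag} $f$ is an annulus $A_f$ of $\Gamma$ together with one of its two boundary curves. Let $P_f$ be the component of $\Sigma_+$ along that curve, and let $\bar f$ be the other flag of $A_f$. Two distinct flags $f$ and $g$ \emph{face} each other if $P_f=P_g$ is an annulus.

\begin{prop}\label{prop:relations}
One can assign to each flag $f$ of each extremal $\Gamma$ a \emph{cap} $U_f\colon\Gamma\to\Gamma-A_f$ and a \emph{cup} $F_f\colon\Gamma-A_f\to\Gamma$ so that the following hold for all flags $f,g$ of $\Gamma$.
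\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If $g=\bar f$ or $g$ faces $f$, then $U_gF_f=1$.
\item If $g=f$, then $U_gF_f=0$.
\item In all other cases $f$ and $g$ \emph{commute}, meaning that
\[U_fU_g=U_gU_f,\qquad F_fF_g=F_gF_f,\qquad U_gF_f=F_fU_g,\qquad U_fF_g=F_gU_f.\]
\end{enumerate}
\end{prop}

In (R3) a flag keeps its name when another annulus is erased.

A \emph{cutting arc} for $f$ is an arc of attachment that crosses $A_f$, leaves it through the chosen curve, and ends on a component of $\Sigma_-$ other than $A_f$. A bypass along it, on either side, changes $\Gamma$ to $\Gamma-A_f$. Since $\Sigma$ has no closed components, $f$ has a cutting arc unless the chosen curve is all of $\bdry P_f$. In that case we say $f$ is \emph{isolated}, and $P_f$ has positive genus. When $f$ is not isolated, define $U_f$ and $F_f$ by attaching a bypass along a cutting arc above and below $\Gamma$, respectively.

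\begin{lemma}\label{lem:nonisolated}
Let $f$ and $g$ be flags that are not isolated.
\begin{enumerate}
\item The layers $U_f$ and $F_f$ do not depend on the cutting arc.
\item Relations \textup{(R1)} and \textup{(R2)} hold.
\item If $A_f\neq A_g$ and $P_f$ borders a component of $\Sigma_-$ other than $A_f$ and $A_g$, then $f$ and $g$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For two disjoint cutting arcs, (B1) and Lemma~\ref{lem:twoarcs} show that attaching either bypass is the same as attaching both. The first halves can always be made disjoint by sliding the initial points. Suppose the second halves $b$ and $b'$ meet, and let $q$ be the last intersection point along $b'$. Follow $b$ to $q$ and then follow $b'$ to its end. After a small push this gives a cutting arc that misses $b$ and meets $b'$ fewer times. Now use induction.

(2) Take disjoint cutting arcs for $f$ and $g$, and attach the first below $\Gamma$ and the second above. If $g=\bar f$, the arcs cross $A_f$ in opposite directions, so their live sides point the same way. If $g$ faces $f$, the same is true of the reversed arcs in the annulus $P_f$. If $g=f$, the live sides point opposite ways. In each case (B1) and Lemma~\ref{lem:twoarcs} give the relation.

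(3) Choose a cutting arc for $f$ that ends on the third component. It does not separate $P_f$, so $g$ has a cutting arc disjoint from it. A bypass along either arc turns its annulus into a strip attached to the component where the arc ends. The other arc therefore remains a cutting arc, even if the arc for $g$ ends on $A_f$. The four relations now follow from (B1).
\end{proof}

For an arc of attachment $\delta$ with $a\subset\Sigma_-$ and a bypass attached above, let $B_\delta$ be the layer. Let $O_\delta$ be the component of $\Sigma_+\cut b$ that contains the corner at $p_2$ on the dead side.

\begin{lemma}\label{lem:exchange}
Suppose $\Gamma$ and $\Gamma^\delta$ are extremal.
\begin{enumerate}
\item If $a$ cuts off a disk $D$ on its live side and $p_3\in\bdry D$, then $B_\delta=F_g$.
\item Suppose that $a$ crosses an annulus $A$ and leaves it by the flag $f$, that $p_3\in\bdry A$, and that $O_\delta$ borders a component of $\Sigma_-$ other than $A$. Then $B_\delta=F_gU_f$.
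\end{enumerate}
In both cases the new band lies in an annulus of $\Gamma^\delta$, and $g$ is the flag by which $\delta^*$ leaves that annulus.
\end{lemma}

\begin{proof}
(1) The disk $D$ and the band form an annulus, and $\delta^*$ is a cutting arc for it by (B3).

(2) Let $\delta'$ be a cutting arc for $f$ that crosses $A$ just on the dead side of $a$ and continues in $O_\delta$. After the bypass along $\delta$, the first half of $\delta'$ cuts off a thin disk on its live side, so $\delta'$ is trivial. By (B1) we get $B_\delta=B'U_f$, where $B'$ is attached along $\delta$ above $\Gamma^{\delta'}$. There $A$ has become a strip, and $a$ cuts off on its live side a disk whose boundary contains $p_3$. Thus (1) applies to $B'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relations}]
We first define the cap of an isolated flag $f$. For an oriented non-separating curve $x\subset P_f$, let $\Gamma_x$ be $\Gamma$ with an annulus inserted along $x$. Let $x$ also denote the flag on the left of the curve, so that $\bar x$ corresponds to the reversed curve. The flags $x$ and $\bar x$ are not isolated, whether or not $A_f$ is erased. In $\Gamma_x$ the flag $f$ is not isolated either, and we write $W_x$ for its cap. We claim that for all such curves $x$ and $y$,
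\begin{equation}\label{eq:claim}
W_y\,F_yU_x=F_yU_x\,W_x .
\end{equation}

Suppose first that $x$ and $y$ meet once. Let $\delta$ cross the inserted annulus, leave by the flag $x$, follow the curve $y$ back to the other side, and end just on the live side of its initial point. Then $\Gamma_x^\delta=\Gamma_y$. The complement in $P_f$ of the annulus and $\delta$ is connected. So $f$ has a cutting arc disjoint from $\delta$, and this is still a cutting arc after the bypass along $\delta$. By (B1), that bypass commutes with the cap of $f$.

Lemma~\ref{lem:exchange}(2) applies to $\delta$ in $\Gamma_x$, where $O_\delta$ borders $A_f$. It also applies in $\Gamma_x-A_f$, where $O_\delta$ contains $P_{\bar f}$. In both cases it gives $B_\delta=F_yU_x$ for the same orientation of $y$. This orientation depends only on the picture near $x\cup y$, so it is characterized by $x\cdot y=\varepsilon$ for a universal sign $\varepsilon$. This proves \eqref{eq:claim} for such pairs.

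Write $x\rightsquigarrow y$ if \eqref{eq:claim} holds for the pair $(x,\bar y)$. This relation is transitive because $(F_{\bar z}U_y)(F_{\bar y}U_x)=F_{\bar z}U_x$. If $x$ and $y$ meet once and $x\cdot y=-\varepsilon$, we have shown that
\[x\rightsquigarrow y\rightsquigarrow\bar x\rightsquigarrow\bar y\rightsquigarrow x.\]
Any two non-separating curves in $P_f$ are joined by a chain in which consecutive curves meet once; see \cite[Section 4.1]{FM}, or use the Farey graph in genus one. So \eqref{eq:claim} holds in general.

Now set $U_f=U_xW_xF_{\bar x}$. Multiplying \eqref{eq:claim} on the right by $F_{\bar x}$ gives $W_yF_y=F_yU_f$. Hence $U_f=U_{\bar y}W_yF_y$ for every $y$, and $U_f$ does not depend on $x$. Multiplying \eqref{eq:claim} on the left by $U_{\bar y}$ then gives $U_fU_x=U_xW_x$. The same argument, with $W_x$ the cup of $f$, defines $F_f$. With these definitions $f$ commutes with $x$ in $\Gamma_x$, for every $x$.

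\medskip
Call an annulus \emph{spare} if the same component of $\Sigma_+$ lies on both of its sides. A spare annulus can be inserted in any component of $\Sigma_+$ of positive genus, and it stays spare when other annuli are erased. Its flags are not isolated. If $e$ is one of them, then $U_{\bar e}F_e=1$. Consequently, a relation among layers that commute with $F_e$ may be checked after inserting this annulus.

We claim that a flag $e$ of a spare annulus $E$ of $\Gamma$ commutes with every flag $f$ of another annulus. If $f$ is not isolated in $\Gamma-E$, this is Lemma~\ref{lem:nonisolated}(3). If $f$ is isolated in $\Gamma-E$ and $E$ lies in its region, we have just proved it. In the remaining case, insert a spare annulus $E'$ in $P_f$. By the first two cases, the flags of $E'$ commute with $e$ and with $f$, whether or not the other annulus has been erased. By the first case, $e$ and $f$ commute in $\Gamma+E'$. So they commute in $\Gamma$, which proves the claim.

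We may therefore insert spare annuli before checking any relation. This makes all the flags involved non-isolated, so (R1) and (R2) follow from Lemma~\ref{lem:nonisolated}(2). For (R3), we may assume that neither $A_f$ nor $A_g$ is spare. Insert a spare annulus in each of $P_f$ and $P_g$ that has positive genus. If one of these regions now borders a third component of $\Sigma_-$, then Lemma~\ref{lem:nonisolated}(3) applies. Otherwise each is planar, with one boundary curve on $A_f$ and one on $A_g$. Then either $P_f=P_g$ and the flags face each other, or $A_f\cup P_f\cup A_g\cup P_g$ is a torus. Both are excluded.
\end{proof}

\begin{prop}\label{prop:generation}
Every tight layer between extremal dividing sets is a product of cups and caps.
\end{prop}

\begin{proof}
By (B4) and Lemma~\ref{lem:extremal} it suffices to treat a tight layer $B_\delta$ with $a\subset\Sigma_-$. The arc $a$ either crosses an annulus or cuts off a disk. If it cuts off a disk on its live side, then $B_\delta$ is $1$ or a cup, by (B2) and Lemma~\ref{lem:exchange}(1). If $\delta$ is a cutting arc, then $B_\delta$ is a cap. By (B2) two cases remain:
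\begin{enumerate}[label=(\roman*)]
\item $a$ crosses an annulus $A$, and $p_3\in\bdry A$;
\item $a$ cuts off a disk $D$ on its dead side, and $p_3\in\bdry D$.
\end{enumerate}
An \emph{exit} is a point of $\Gamma\cap\bdry O_\delta$ that is not on $\bdry A$ in case (i), or not on $\bdry D$ in case (ii).

Suppose there is an exit. Case (i) is then Lemma~\ref{lem:exchange}(2). In case (ii) we show that $B_\delta=0$. Let $\delta'$ cross $D$ parallel to $a$ and in the same direction, cutting off a smaller disk $D'$ with $p_3\in\bdry D'$, and then run through $O_\delta$ to an exit. Attach a bypass along $\delta'$ \emph{below} $\Gamma$. Its live side is $D'$, so it is trivial. In $\Gamma^{\delta'}$ the arc $a$ cuts off the disk $D\cut D'$ on its dead side, and $p_3$ is not on this disk. By (B1) and (B2), $B_\delta=0$.

Suppose next that there is no exit and that $O_\delta$ is a disk. Then $O_\delta$ lies on only one side of $b$. Otherwise, in case (i) the adjacent component of $\Sigma_+$ would be an annulus forming a torus with $A$, and in case (ii) there would be an exit on the live side of $p_2$. So $O_\delta$ is bounded by $b$ and an arc of $\Gamma$, and this arc does not contain $p_1$. Applying (B2) to the reverse of $\delta$ gives $B_\delta=1$.

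Finally, suppose there is no exit and $O_\delta$ is not a disk. Since $O_\delta$ is $\pi_1$-injective in $\Sigma$, it contains an essential curve. Insert an annulus $E$ along this curve. Some flag $e$ of $E$ has a cutting arc in $O_\delta$ that ends near $p_2$ and misses $\delta$. Let $B^+$ be the layer attached along $\delta$ above $\Gamma+E$. By (B1) we have $F_eB_\delta=B^+F_e$, and so $B_\delta=U_{\bar e}B^+F_e$. Now $\bdry E$ supplies an exit for $B^+$, and we have already treated that situation.
\end{proof}

\subsection{Reduction of states}

Let $X$ be a compact $3$-manifold with a fixed contact germ along its convex boundary, and let $\Sigma\subset X$ be properly embedded with Legendrian boundary. Cutting along $\Sigma$ gives a manifold $N$ with a top face and a bottom face, each a copy of $\Sigma$. We consider contact structures $\eta$ on $N$ with convex faces, under the same conventions as for layers. In particular all the overtwisted ones are denoted $0$. We write $G\eta$ and $\eta G$ for the results of attaching a layer $G$ to the top and to the bottom face.

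A \emph{state} is such a structure with the same extremal dividing set on both faces. A state glues up to a contact structure on $X$. A \emph{reduction} of a state $\zeta$ is a move of one of the forms
\[\zeta=F_f\eta\ \longmapsto\ \eta F_f \qquad\text{or}\qquad \zeta=\eta U_f\ \longmapsto\ U_f\eta .\]
It corresponds to pushing $\Sigma$ across a cup or a cap. By (R1) we have $\eta=U_{\bar f}\zeta$ in the first form and $\eta=\zeta F_{\bar f}$ in the second. So the results are
\begin{equation}\label{eq:reduction}
U_{\bar f}\,\zeta\,F_f\qquad\text{and}\qquad U_f\,\zeta\,F_{\bar f}.
\end{equation}
In particular $0$ reduces only to $0$. A tight state is \emph{reduced} if it admits no reduction. Each reduction removes an annulus, so reducing for as long as possible leads to a \emph{terminal state}, which is either reduced or $0$.

\begin{lemma}\label{lem:confluence}
Every state has a unique terminal state.
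\end{lemma}

\begin{proof}
It suffices to show that the results of any two reductions of a tight state $\zeta$ can be reduced to a common state. Uniqueness then follows by induction on the number of annuli, as in Newman's lemma \cite{New}.

Suppose first that $\zeta=F_f\eta=\eta'U_g$. Put $\mu=U_{\bar f}\eta'$. Then $\eta=U_{\bar f}\zeta=\mu U_g$, and $\eta'=\zeta F_{\bar g}=F_f\mu$. The two results are therefore $\mu U_gF_f$ and $U_gF_f\mu$. In the situation of (R1) both equal $\mu$, and in that of (R2) both are $0$. In the situation of (R3) they are $\mu F_fU_g$ and $F_fU_g\mu$, and each reduces to $U_g\mu F_f$.

Suppose next that $\zeta=F_f\eta=F_g\eta'$. If $f=g$, the results agree by \eqref{eq:reduction}. If $g=\bar f$ or $g$ faces $f$, then $\eta=U_gF_f\eta=U_gF_g\eta'=0$, contrary to the tightness of $\zeta$. So we may assume that $f$ and $g$ commute. If $\bar g$ faced $f$ and $\bar f$ faced $g$, then $\Sigma$ would have a torus component. By symmetry we may thus assume that $f$ also commutes with $\bar g$. Put $\mu=U_{\bar g}\eta$. Then
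\[\eta'=U_{\bar g}F_f\eta=F_f\mu\qquad\text{and}\qquad \eta=U_{\bar f}F_gF_f\mu=U_{\bar f}F_fF_g\mu=F_g\mu .\]
The two results are $F_g\mu F_f$ and $F_f\mu F_g$. They reduce to $\mu F_fF_g$ and $\mu F_gF_f$, which are equal.

The case $\zeta=\eta U_f=\eta'U_g$ is the same, since the relations are preserved by reversing products and interchanging cups with caps.
\end{proof}

\begin{theorem}\label{thm:gluing}
Let $\zeta$ be a reduced state, and let $\xi$ be the contact structure on $X$ obtained by gluing it up. Then $\xi$ is tight.

Moreover, let $\phi_t$ be an isotopy of $X$, fixed near $\bdry X$, with $\phi_1(\Sigma)$ convex. Then cutting $\phi_1^*\xi$ along $\Sigma$ gives a state $\zeta'$ whose terminal state is $\zeta$, and $\zeta=G\zeta'H$ for some layers $G$ and $H$. In particular, distinct reduced states give non-isotopic contact structures.
\end{theorem}

\begin{proof}
We begin with the second assertion. Isotopy discretization, see \cite{Col97} and \cite[Section 3.2]{Hon02}, replaces the isotopy by a sequence of convex surfaces $\Sigma=\Sigma_0,\dots,\Sigma_n=\phi_1(\Sigma)$ in which consecutive surfaces cobound a layer. This only involves subdividing the isotopy, so it needs no incompressibility or irreducibility. Let $\zeta_i$ be the result of cutting along $\Sigma_i$.

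Suppose inductively that $\zeta_i$ is a state with terminal state $\zeta$. Then $\zeta_i$ is tight. We have $\{\zeta_i,\zeta_{i+1}\}=\{B\eta,\eta B\}$, where the layer $B$ is contained in $\zeta_i$ and so is tight. By Lemma~\ref{lem:extremal} and Proposition~\ref{prop:generation}, $\zeta_{i+1}$ is a state and $B$ is a product of cups and caps. Move these factors from one face to the other one at a time. Each such move is a reduction or the inverse of one, so it preserves the terminal state by Lemma~\ref{lem:confluence}. This completes the induction. The formula $\zeta=G\zeta'H$ follows from \eqref{eq:reduction}.

If $\xi$ had an overtwisted disk, we could choose $\phi_1(\Sigma)$ to be convex and disjoint from it. Then $\zeta'=0$, whose terminal state is not $\zeta$.
\end{proof}

Every state cut from a tight structure has a reduced terminal state. So the reduced states classify the tight contact structures on $X$ in which $\Sigma$ can be made convex and extremal.

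\subsection{Proof of main theorem}\label{sec:mainproof}

We return to surfaces with transverse boundary. For Section~\ref{sec:torsion} it helps to forget the link and keep only the ends of the surface.

Let $Y$ be a contact $3$-manifold without boundary. A \emph{surface with ends} is a properly embedded oriented surface $\Sigma\subset Y$ that is the interior of a compact surface without closed components, and whose characteristic foliation consists, outside a compact set, of the outward rays of annuli $S^1\times[0,\infty)$. The main example is the interior of a Seifert surface in $Y=M-T$. The terms convex, annular and reduced are defined as before, with ends in place of collars. Isotopies have compact support. An \emph{open ribbon} is a surface with ends that has the characteristic foliation of the interior of a ribbon.

\begin{lemma}\label{lem:ribbon}
An open ribbon is annular and reduced.
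\end{lemma}

\begin{proof}
A contact vector field is determined by its Hamiltonian. If the contact form restricts to $d\theta$ on an end, then the field is positively transverse to the end exactly when its Hamiltonian has negative derivative along the rays. A ribbon is transverse to a Reeb field, and we may alter the Hamiltonian so that it becomes negative in each end. Then $\Sigma_-$ consists of the ends alone.

On any convex surface with ends, a component of $\Sigma_-$ with $e$ ends and $d\geq1$ dividing curves has Euler characteristic at most $2-d-e\leq d-e$. A convex surface isotopic to the ribbon has $\chi(\Sigma_-)=0$, so it has at least as many dividing curves as ends.
\end{proof}

\begin{lemma}\label{lem:trim}
Let $\Sigma\subset Y$ be an annular surface with ends, and let $K\subset Y$ be compact. There is an isotopy through convex surfaces, supported in the ends away from $K$, from $\Sigma$ to a surface $\widehat\Sigma$. There is also a compact submanifold $X$ with convex boundary and with $K$ in its interior. These can be chosen so that:
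\begin{enumerate}
\item $\widehat\Sigma\cap X$ has Legendrian boundary and an extremal dividing set, with the same interior annuli as $\Sigma$;
\item the resulting state $\zeta$ is realized by a submanifold of $Y-\Sigma$;
\item if $\Sigma$ is reduced and $Y-\Sigma$ is tight, then $\zeta$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
In each end choose a circle $c$ beyond $K$ and transverse to the rays. As in the previous proof, choose the transverse contact vector field $\partial_t$ so that $c$ is the dividing curve of that end. Let $\Sigma_1\subset\Sigma$ be a compact subsurface extending past these circles. Take a thin invariant neighborhood $\Sigma_1\times[-3\epsilon,3\epsilon]$ that meets $\Sigma$ only in $\Sigma_1$.

Near $c=\{s=t=0\}$ there are coordinates with $\xi=\ker(d\theta-s\,dt)$ and $\theta\in\R/\Z$. The circle $s^2+t^2=1/(\pi n)$, traversed $n$ times, lifts to a Legendrian knot that goes once around in $\theta$. Its projection to $\Sigma$ is an embedded curve isotopic to $c$ that crosses $c$ in $2n$ points. For large $n$ these knots lie on the graph $\widehat\Sigma$ of a function $h$ with $|h|<\epsilon$, supported near the circles $c$. Let $\Sigma_0\subset\Sigma$ be the compact subsurface bounded by their projections.

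Choose $X$ with $K$ in its interior so that it meets $\Sigma$ in $\Sigma_0$ and meets the invariant neighborhood in $\Sigma_0\times[-3\epsilon,3\epsilon]$. Perturb the rest of $\bdry X$ to make it convex. The arcs of $c\cap\Sigma_0$ cut off negative half-disks, which gives (1). The state $\zeta$ is realized by $X-\{|t-h|<\epsilon\}$, which gives (2).

Suppose $\zeta$ is tight and $\zeta=F_f\eta$. Then this submanifold contains a convex surface that is parallel to its top face, agrees with that face near the boundary, and has one annulus fewer. Extend this surface by the graph of $h-\epsilon$, tapered to zero within $\Sigma_1$, and then by the ends of $\Sigma$. The result shows that $\Sigma$ is not reduced. The case $\zeta=\eta U_f$ is the same.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a reduced annular Seifert surface for a transverse link $T$ in a contact $3$-manifold $M$. Then $T$ is non-loose if and only if $\Sigma$ is non-loose. In that case the following also hold.
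\begin{enumerate}[label=(\alph*)]
\item Any reduced annular surface isotopic to $\Sigma$ is obtained from $\Sigma$ by an isotopy through convex surfaces followed by a contactomorphism that is smoothly isotopic to the identity. The two dividing sets are isotopic.
\item If a compact set in $M-T$ can be smoothly isotoped off $\Sigma$, then a neighborhood of it has a contact embedding in $M-\Sigma$ that is smoothly isotopic in $M-T$ to the inclusion.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Y=M-T$ and regard $\Sigma$ as a surface with ends in $Y$. If $Y$ is tight then so is $Y-\Sigma$. Assume from now on that $Y-\Sigma$ is tight. By Lemma~\ref{lem:trim}, any compact subset of $Y$ lies in a submanifold $X$ glued up from a reduced state $\zeta$. Theorem~\ref{thm:gluing} shows that $X$ is tight. Hence $Y$ is tight.

(a) Let $\phi_t$ carry $\Sigma$ to a reduced annular surface $\Sigma'$. Apply Lemma~\ref{lem:trim} to both surfaces, with $K$ containing the support of $\phi_t$. The surfaces agree outside $K$, so we may make the same choices in the ends and use the same $X$. The two states $\zeta$ and $\zeta'$ are reduced, and so they are equal by Theorem~\ref{thm:gluing}. In particular the dividing sets are isotopic.

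This equality means that $\xi$ and $\phi_1^*\xi$ are joined by a path of contact structures, constant outside $X$, for each of which $\widehat\Sigma$ is convex. By Gray stability the path is $\psi_t^*\xi$ for an isotopy $\psi_t$. The surfaces $\psi_t(\widehat\Sigma)$ are convex, and the contactomorphism $\phi_1\psi_1^{-1}$ carries $\psi_1(\widehat\Sigma)$ to $\widehat\Sigma'$. Since $\widehat\Sigma$ and $\widehat\Sigma'$ are isotopic through convex surfaces to $\Sigma$ and $\Sigma'$, this proves (a).

(b) Let $\phi_t$ move $\Sigma$ off the compact set $K$. Apply Lemma~\ref{lem:trim} to the union of $K$ and the support of $\phi_t$, and perturb so that $\phi_1(\widehat\Sigma\cap X)$ is convex. Then $\phi_1^{-1}$ is a contact embedding of a neighborhood of $K$ in the state $\zeta'$ of Theorem~\ref{thm:gluing}. The state $\zeta'$ embeds in $G\zeta'H=\zeta$ as the complement of collars of the faces, and $\zeta$ lies in $Y-\Sigma$. The composite embedding is smoothly isotopic to the inclusion.
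\end{proof}

The proof used only that $\Sigma$ is a surface with ends in $Y$. Together with Lemma~\ref{lem:ribbon}, it therefore gives the following.

\begin{cor}\label{cor:open}
If $R\subset Y$ is an open ribbon and $Y-R$ is tight, then $Y$ is tight. \qed
\end{cor}

Apart from the word `reduced', the next lemma is due to \cite{EVHM}; see also \cite[Proposition 2.3]{IS}.

\begin{lemma}\label{lem:existence}
If $\Sigma$ realizes the Bennequin bound for a non-loose transverse link, then $\Sigma$ is isotopic to a reduced annular surface.
\end{lemma}

\begin{proof}
Choose a convex position with the fewest dividing curves. If $\Sigma_-$ had a disk component, we could Legendrian realize a curve just outside it. If it had an inessential interior annulus, we could realize the core. Either would give an unknot with $tb=0$ in the tight link complement. Since $\chi(\Sigma_-)=0$, the components of $\Sigma_-$ are therefore collars and essential interior annuli. Giroux Flexibility relative to the boundary \cite[Theorem 2.2]{EVHM} makes the foliation on the collars a product.
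\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obstruction}]
The multicurve exists by Lemma~\ref{lem:existence} and is well defined by Theorem~\ref{thm:main}(a). It is empty for a ribbon, by Lemma~\ref{lem:ribbon}. Conversely, if it is empty, then the dividing set also divides the characteristic foliation of a ribbon. Giroux Flexibility then isotopes $\Sigma$ to a ribbon; compare \cite[Lemma 3.1]{Hayden}.
\end{proof}

\subsection{Ribbons and Giroux torsion}\label{sec:torsion}

\begin{theorem}\label{thm:torsion}
Let $R$ be the ribbon of a non-loose Legendrian graph in $M$, and let $S$ be a torus in $M-\bdry R$.
\begin{enumerate}
\item If some loop in $S$ has non-zero intersection number with $R$, then $M-\bdry R$ has no Giroux torsion along $S$.
\item If $S$ can be isotoped off $R$ and $M-\bdry R$ has Giroux torsion at least $n$ along $S$, then so does $M-R$ along some torus isotopic to $S$ in $M-\bdry R$.
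\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is Theorem~\ref{thm:main}(b) applied to the copy of $Z_n$. For (1), suppose there is a copy of $Z_1$ along $S$. We will use it to build a manifold that is both tight and overtwisted.

Let $\widetilde Y$ be the infinite cyclic cover of $M-\bdry R$ dual to $R$, and let $R_i$, $i\in\Z$, be the lifts of the interior of $R$. The region between $R_{-m}$ and $R_m$ is cut by finitely many open ribbons into copies of $M-R$. It is tight by Corollary~\ref{cor:open}, and hence so is $\widetilde Y$.

Enlarge $Z_1$ slightly, so that its planes rotate by more than $2\pi$. Choose linear coordinates $(\theta,y)$ on the torus in which the $\theta$-circle has intersection number zero with $R$. A lift of the enlarged $Z_1$ then contains a properly embedded band
\[S^1\times\R\times\left[-\tfrac\pi2-\epsilon,\tfrac\pi2+\epsilon\right]\qquad\text{with contact form}\qquad\alpha=\cos\varphi\,d\theta+\sin\varphi\,dy .\]
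The band meets $R_0$ in a compact set, and its two ends lie on opposite sides of $R_0$. Choose $p<-1$ and $q>1$ so that its parts $\{y\leq p+1\}$ and $\{y\geq q-1\}$ lie on opposite sides of $R_0$.

For $P\subset\{p,q\}$ we define a contact manifold $Y_P$. Let $\ell$ be an embedded line in the half-strip $\varphi\geq0$ of the $(y,\varphi)$-plane. It follows the axis $\varphi=0$ except for one excursion within $|y-r|<1$ for each $r\in P$. Each excursion crosses the line $\varphi=\pi/2$ twice, with $y$ constant near the crossings. Let $\bar\ell$ be the reflection of $\ell$ in the axis. Cut $\widetilde Y$ along $S^1\times(\ell\cup\bar\ell)$, discard the regions between $S^1\times\ell$ and $S^1\times\bar\ell$, and glue these two cylinders by
\[(\theta,y,\varphi)\longmapsto(\theta+k,\,y,\,-\varphi).\]
Here $k$ is the function on $\ell$ with $dk=2\tan\varphi\,dy$ and $k=0$ at $y=0$. It is smooth, and it is locally constant off the excursions.

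The gluing map preserves the restriction of $\alpha$ and commutes with the circle action. A contact germ along a surface is determined by the characteristic foliation, and the usual Moser argument can be done equivariantly. So we obtain a contact manifold whose structure is $S^1$-invariant on the new band. Nothing has changed near $R_0$. Finally, for each $r\in P$ choose a closed arc $\sigma_r\subset\ell$ strictly between the two crossings of the excursion, and delete $S^1\times\sigma_r$. The result is $Y_P$. Note that $Y_P-(S^1\times\ell)$ is an open subset of $\widetilde Y$, and so is tight.

We claim that $Y_{\{p\}}$ is tight. Given a compact subset, delete the parts of $S^1\times\ell$ over two distant closed rays of $\ell$, chosen to miss the subset. What remains of $S^1\times\ell$ is a pair of properly embedded open annuli, each containing one crossing. Each annulus is tangent to the contact structure exactly along the circle over its crossing, and its foliation is transverse to all the other circles. Suitably oriented, it is an open ribbon. The claim follows from Corollary~\ref{cor:open}. In the same way $Y_{\{q\}}$ is tight.

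The two sides of $R_0$ in $Y_{\{p,q\}}$ are open subsets of $Y_{\{p\}}$ and $Y_{\{q\}}$. By Corollary~\ref{cor:open} once more, $Y_{\{p,q\}}$ is tight.

On the other hand, consider the curves in the base of the new band over which the circles are Legendrian. They are the remaining pieces of the lines $\varphi=\pm\pi/2$, joined across $\ell$. They form a closed curve $C$ between the two excursions, and two lines that border the region outside $C$. Trivialize the circle bundle over the base. Over the region outside $C$ the contact structure is $\ker(d\theta+\lambda)$, where $d\lambda$ is an area form with infinite area near every point of these curves.

Take an embedded loop $c$ just outside $C$. By Stokes' theorem, $\int_c\lambda$ tends to infinity with one sign as $c$ shrinks to $C$. It tends to infinity with the other sign as a finger of $c$ of fixed width approaches one of the two lines, avoiding $\sigma_p$ and $\sigma_q$. So $\int_c\lambda=0$ for some such loop. This loop lifts to a Legendrian knot that bounds a section over the disk enclosed by $c$. The contact framing and the disk framing are both given by $\partial_\theta$. Thus $Y_{\{p,q\}}$ contains an unknot with $tb=0$, a contradiction.
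\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
Write $R=R(\Lambda)$. A contact isotopy shrinks $R$ into any neighborhood of $\Lambda$, so compact subsets of $M-\Lambda$ embed in $M-R$. Hence $\Lambda$ is strongly non-loose if $\bdry R$ is.

Conversely, let $\Lambda$ be strongly non-loose. Then $M-\bdry R$ is tight by Corollary~\ref{cor:ribbon}, and $R$ is incompressible by the inequalities of \cite{Eli}. Suppose there is Giroux torsion along a torus $S$. Every slope on $S$ is realized in $Z_1$ by a Legendrian curve with zero twisting, so tightness forces $S$ to be incompressible. By irreducibility we may isotope $S$ to meet $R$ in curves that are essential in both surfaces, and in as few of them as possible.

By Theorem~\ref{thm:torsion}(1) these curves sum to zero in $H_1(S)$. If there are any, then two consecutive ones bound an annulus in $S$ that meets $R$ from the positive side at both ends. This annulus is parallel into $R_+$, so the number of curves could be lowered. Thus $S$ misses $R$, and Theorem~\ref{thm:torsion}(2) gives Giroux torsion in $M-R\subset M-\Lambda$, a contradiction.
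\end{proof}

\section{Examples}

\subsection{Annuli that cannot be removed}

By (R2), a state $\zeta$ is reduced if it is tight and $U_f\zeta$ and $\zeta F_f$ are tight for all flags $f$. This gives reduced states with any extremal dividing set $\Gamma$.

Let $\zeta$ be the result of Legendrian surgery on any Legendrian link, possibly empty, in the interior of the invariant layer of $\Gamma$. Given a flag $f$, use (R1) to choose a product of caps $G=\cdots U_f$ that erases all the annuli, and a product of cups $H=F_{\bar f}\cdots$ with $GH=1$. Then $G\zeta H$ is a Legendrian surgery on an invariant layer without annuli. That layer is a standard neighborhood of a Legendrian graph, so it embeds in $(S^3,\xi_{std})$. Hence $G\zeta H$ embeds in a Stein fillable manifold and is tight. So $U_f\zeta$ and $\zeta F_{\bar f}$ are tight.

By Theorem~\ref{thm:gluing}, $\zeta$ glues up to a tight manifold in which no isotopy of $\Sigma$ lowers the number of dividing curves.

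\subsection{States that are not reduced}\label{sec:necessary}

Let $f$ be any flag and let $\mu$ be a tight state with dividing set $\Gamma-A_f$. The state $\zeta=F_f\mu U_f$ is tight, since $U_{\bar f}\zeta F_{\bar f}=\mu$. However, it reduces to $\mu U_fF_f=0$, so it glues up to an overtwisted manifold. Thus `reduced' cannot be weakened to `tight' in Theorem~\ref{thm:gluing} for any dividing set that has an annulus.

\subsection{The negative Hopf band}

Consider the form $\cos\varphi\,d\theta_1+\sin\varphi\,d\theta_2$ on $T^2\times[0,3\pi/2]$. Collapsing the characteristic leaves of the two boundary tori gives a contact structure on $S^3$, in which those tori become a non-loose transverse Hopf link. The annulus $\{\theta_1=\theta_2\}$ spans this link, and it is the ribbon of its Legendrian core at $\varphi=3\pi/4$.

The link complement contains a layer in which the planes rotate by $\pi$, and the tori of this layer contain loops that meet the ribbon once. So Theorem~\ref{thm:torsion}(1) does not extend to half Giroux torsion.

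\end{document}
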